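\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pseudo}{\tilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[The Lov\'asz Theta Function without Friedman's Theorem]{The Lov\'asz Theta Function for Random Regular Graphs \\ without Friedman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banks, Kleinberg, and Moore determined the Lov\'asz function $\vartheta(\overline{G_{n,d}})$ of a random regular graph to within an interval of width one. We give a short elementary proof of both of their bounds. For the lower bound, which previously rested on Friedman's eigenvalue theorem, we build a dual certificate one edge at a time, using a calculation with $2\times 2$ matrices. For the upper bound we write down a vector coloring of the whole graph, short cycles included, with no orthogonal polynomials and no concentration argument. The result is also sharper: for every $d\ge 15$, it shows that $\vartheta(\overline{G_{n,d}})$ converges in probability to $1+d/(2\sqrt{d-1})$.
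\end{abstract}

\maketitle

\section{Introduction}

A random constraint satisfaction problem can be unsatisfiable long before anyone knows how to certify this efficiently. Graph coloring is a standard example. The uniformly random $d$-regular graph $G_{n,d}$ stops being $k$-colorable when $d$ is about $2k\ln k$~\cite{ceh}, while the known polynomial-time refutations need $d$ of order $k^2$. Where does a given refutation method begin to work, and how much must we know about random graphs to find out?

The question is tied to community detection. For $0\le\tau<1$, call a partition of the vertices into $k$ groups \emph{good} if the edges inside groups make up a fraction $\tau/k$ of all edges; for $\tau=0$ this is a proper coloring. An algorithm that refutes good partitions in $G_{n,d}$ can tell $G_{n,d}$ apart from a graph in which one has been planted. That task is believed to be hard below the Kesten--Stigum threshold
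\[
d_{\mathrm{KS}}=\left(\frac{k-1}{1-\tau}\right)^2+1 .
\]

Banks, Kleinberg, and Moore~\cite{bkm} tested this belief against the Lov\'asz $\vartheta$ function, which refutes $k$-colorability of $G$ when $\vartheta(\overline G)>k$. Write
\[
\theta_d=1+\frac{d}{2\sqrt{d-1}} .
\]
Their main theorem says that $\theta_d-\eps\le\vartheta(\overline{G_{n,d}})\le\theta_d+1+\eps$ with high probability, that is, with probability tending to $1$ as $n\to\infty$ with $d$ fixed and $dn$ even.

\textbf{Main results.} We prove that theorem from first principles, in a stronger form.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\eps>0$. With high probability,
\begin{equation}\label{eq:main}
\theta_d-\eps\le\vartheta(\overline{G_{n,d}})\le\max\{3,\ \theta_d+\eps\}.
\end{equation}
Consequently, with high probability $\vartheta$ fails to refute $k$-colorability if $k>2+d/(2\sqrt{d-1})$, and also if $d$ is below the Kesten--Stigum threshold $(k-1)^2+1$.
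\end{theorem}

Since $\theta_d\ge2$, the right side of~\eqref{eq:main} is at most $\theta_d+1+\eps$, so this contains~\cite[Theorem~1]{bkm}. For $d\ge15$ we have $\theta_d>3$ and the two bounds meet. For smaller $d$ the constant $3$ cannot be lowered, because $G_{n,d}$ contains a triangle with probability bounded away from zero. The block model result~\cite[Theorem~2]{bkm} follows as well.

\begin{corollary}\label{cor:sbm}
Let $\kappa=(k-\tau)/(1-\tau)$. If $\kappa\ge3$ and $\kappa>\theta_d$, and in particular if $\kappa>\theta_d+1$, then with high probability degree-two sum-of-squares cannot refute the existence of a good partition of $G_{n,d}$.
\end{corollary}

\textbf{Related work.} Coja-Oghlan~\cite{coja} showed that $\vartheta(\overline{G_{n,d}})$ has order $\sqrt d$. The sharper result of~\cite{bkm} is proved in three parts. The lower bound is deduced from Friedman's theorem~\cite{friedman}, whose later proofs, such as~\cite{bordenave,cgtv}, are still substantial. The upper bound is proved for graphs of large girth by orthogonal polynomials and quadrature. It is then carried over to typical graphs by martingale concentration, followed by the growth and $3$-coloring of an exceptional set; this last part costs the additive $1$.

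The simplest earlier treatment we know is that of Banks and Trevisan~\cite{bt}. They replace the orthogonal polynomials by explicit vectors, which build on~\cite{st} and resemble Nilli's test functions~\cite{nilli}. For random graphs they still need the concentration argument and a deep spectral theorem. We use their vectors and remove both of those ingredients. Short cycles are handled by a slowly varying partition of unity, as in the IMS localization formula~\cite{cfks}. A reader content to quote Friedman's theorem, as~\cite{bkm} does, can skip Section~\ref{sec:lower}.

Our lower bound also borrows several ideas. Following the trace of an inverse through low-rank updates is the barrier method of Batson, Spielman, and Srivastava~\cite{bss}, which was applied to random updates in~\cite{sv}. Optimized barriers appear in~\cite{alo}, and ours has the shape of Lehner's variational formula~\cite{lehner}. Kathuria~\cite{kathuria} recently used a potential of that kind to account for unspent randomness in matrix discrepancy. The $2\times2$ block we attach to each edge comes from the Bethe Hessian~\cite{skz}, which serves as a dual certificate in~\cite{fm,bt}. Averaging a positive semidefinite kernel over a random new edge is familiar from the interpolation method~\cite{bgt,salez}. Finally, the preprint~\cite{openai} constructs Ramanujan graphs of every degree $d\ge3$ deterministically. We know it only from its abstract, and make no comparison of methods.

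\section{Vector Colorings, Certificates, and the Lov\'asz $\vartheta$ Function}

\subsection{The Lov\'asz $\vartheta$ function}

Let $G$ have vertex set $[n]$, nonempty edge set $E$, and adjacency matrix $A$. We write $e_i$ for the standard basis vectors, $I$ for the identity, $J$ for the all-ones matrix, and $\|\cdot\|$ for the Euclidean or operator norm. We use the vector coloring form~\cite{kms} of the definition: $\vartheta(\overline G)$ is the least $\kappa$ for which some matrix $X$ satisfies
\begin{equation}\label{eq:sdp}
X\succeq0,\qquad X_{ii}=\kappa-1\quad\text{for all } i,\qquad X_{ij}=-1\quad\text{for all } ij\in E .
\end{equation}
The substitution $X=\kappa P-J$ and a Schur complement turn this into the definition by orthogonal representations used in~\cite{bkm}. Increasing diagonal entries preserves $X\succeq0$, so for an upper bound it suffices to have $X_{ii}\le\kappa-1$.

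For a lower bound, suppose that $G$ is $d$-regular and that $\Lambda$ is a diagonal matrix with $\Lambda+A\succeq0$. Any $X$ as in~\eqref{eq:sdp} satisfies $0\le\tr\big(X(\Lambda+A)\big)=(\kappa-1)\tr\Lambda-dn$, so
\begin{equation}\label{eq:dual}
\vartheta(\overline G)\ge1+\frac{dn}{\tr\Lambda}.
\end{equation}

\subsection{Random regular graphs}

In the \emph{configuration model}, each vertex carries $d$ half-edges, and a uniformly random perfect matching joins the $dn$ half-edges into edges. The resulting multigraph is simple with probability bounded away from zero as $n\to\infty$, and conditioned on being simple it is distributed as $G_{n,d}$~\cite[Section~2]{wormald}. So events of high probability in this model have high probability in $G_{n,d}$. This is the only fact about random graphs that our proofs quote. The Appendix gives the routine first moment proof of the following lemma, in which balls are induced subgraphs.

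\begin{lemma}\label{lem:cycles}
For fixed $d$ and $\ell$, with high probability every ball of radius $\ell$ in $G_{n,d}$ contains at most one cycle.
\end{lemma}

\subsection{Upper and lower bounds}

The next two sections prove the following statements, independently of each other.

\begin{theorem}\label{thm:upper}
Let $d\ge2$ and $L\ge3$ be integers. If $G$ is $d$-regular and each of its balls of radius $6L$ contains at most one cycle, then
\[
\vartheta(\overline G)\le\max\left\{3,\ 1+\frac{L-1}{L-2}\cdot\frac{d}{2\sqrt{d-1}}+\frac{2d}{L^2}\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $d\ge3$ and let $A$ be the adjacency matrix of $G_{n,d}$. With high probability there is a diagonal matrix $\Lambda$ such that $\Lambda+A\succeq0$ and $\tr\Lambda\le2\sqrt{d-1}\,n+O(n^{2/3})$.
\end{theorem}

Friedman's theorem supplies a multiple of the identity with $\Lambda+A\succeq0$ and trace $(2\sqrt{d-1}+o(1))n$. But~\eqref{eq:dual} sees only the trace, and the freedom to vary the diagonal is what makes a short proof possible.

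\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in~\eqref{eq:main} follows from Lemma~\ref{lem:cycles} and Theorem~\ref{thm:upper}, with $L$ a large constant. The lower bound follows from~\eqref{eq:dual}, using Theorem~\ref{thm:lower} if $d\ge3$ and $\Lambda=2I$ if $d=2$.

By~\eqref{eq:main}, with high probability $\vartheta(\overline{G_{n,d}})\le k$ whenever $k\ge3$ and $k>\theta_d$. Both conditions hold if $k>\theta_d+1$. They also hold if $d<(k-1)^2+1$, since then the integer $k$ exceeds $1+\sqrt{d-1}\ge\theta_d\ge2$.
\end{proof}

From now on we write $r=\sqrt{d-1}$.

\section{Constructing a Vector Coloring with a Slow Rotation}\label{sec:upper}

To prove Theorem~\ref{thm:upper}, we want short vectors with inner product $-1$ across every edge. We give one family that works away from short cycles and another that works near them, and then rotate from one to the other.

Call a cycle \emph{short} if its length is at most $2L+1$. Let $h(i)$ be the distance from $i$ to the nearest short cycle, or $\infty$ if none can be reached.

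\textbf{Away from short cycles.} If $h(i)>L$, the ball of radius $L$ about $i$ is a tree. Define $u_i\in\R^n$ by
\[
u_i(x)=\begin{cases}(-1/r)^{\dist(i,x)}&\text{if }0<\dist(i,x)<L,\\0&\text{otherwise.}\end{cases}
\]
For $1\le\ell\le L-1$ there are $dr^{2\ell-2}$ vertices at distance $\ell$ from $i$, so $\|u_i\|^2=(L-1)d/r^2$. Now let $j$ be a neighbor of $i$ with $h(j)>L$. For $1\le\ell\le L-2$ there are $2r^{2\ell}$ vertices at distance $\ell$ from one of $i,j$ and $\ell+1$ from the other. Each contributes $-r^{-2\ell-1}$ to $\ip{u_i}{u_j}$, and no other vertex contributes. Hence $\ip{u_i}{u_j}=-2(L-2)/r$. Rescale all the $u_i$ by a common factor, so that
\[
\ip{u_i}{u_j}=-1\qquad\text{and}\qquad\|u_i\|^2=\beta:=\frac{L-1}{L-2}\cdot\frac{d}{2r}\ge1 .
\]

\textbf{Near short cycles.} Distinct short cycles are more than $4L$ apart, since otherwise a ball of radius $6L$ would contain both. Likewise, the vertices within distance $2L$ of a short cycle span no other cycle. So the vertices with $h(i)<2L$ induce a disjoint union of short cycles with trees hanging from them. Orient each of these cycles, and set
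\[
w_i=\begin{cases}e_i-e_{i'}&\text{if $i$ is on a short cycle and $i'$ is its successor,}\\
(-1)^{h(i)}e_c&\text{if $0<h(i)<2L$ and $i$ hangs from the cycle vertex $c$.}\end{cases}
\]
Then $\ip{w_i}{w_j}=-1$ across every edge of this subgraph. Also $\|w_i\|^2$ equals $2$ on the cycles and $1$ off them.

\textbf{The rotation.} Let $\alpha_i$ be $0$ if $h(i)\le L$, be $\pi/2$ if $h(i)\ge2L$, and be linear in $h(i)$ in between. Define
\[
v_i=(w_i\cos\alpha_i,\ u_i\sin\alpha_i)\in\R^{2n}.
\]
Any undefined vector in this formula has coefficient zero, and we read it as $0$. We have $\|v_i\|^2=2$ on short cycles and $\|v_i\|^2\le\beta$ elsewhere. Across every edge of $G$,
\[
\ip{v_i}{v_j}=-\cos\alpha_i\cos\alpha_j-\sin\alpha_i\sin\alpha_j=-1+\delta_{ij},
\qquad\text{where }\delta_{ij}=1-\cos(\alpha_i-\alpha_j).
\]
Since $|\alpha_i-\alpha_j|\le\pi/(2L)$, we have $0\le\delta_{ij}\le2/L^2$. Moreover $\delta_{ij}=0$ if $i$ or $j$ lies on a short cycle. Finally, let
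\[
X=\big(\ip{v_i}{v_j}\big)_{i,j}+\sum_{ij\in E}\delta_{ij}\,(e_i-e_j)(e_i-e_j)^\top .
\]
This matrix is positive semidefinite and equals $-1$ on every edge. Its diagonal entries are $2$ on short cycles and at most $\beta+2d/L^2$ elsewhere. This proves Theorem~\ref{thm:upper}.\qed

\section{Constructing a Refutation One Edge at a Time}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in the configuration model. Generate the matching in $dn/2$ steps, each joining a uniformly random pair of distinct \emph{free} (so far unmatched) half-edges. We will define a potential that starts near $2n$ and falls by at least about $2/d$ per step on average. It therefore ends at no more than about $n$, and this will give the certificate. Implied constants depend only on $d$.

\textbf{The potential.} Put $\rho=2r/d\le1$ and
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=rS-I .
\]
Since $S^2=I$ and $r^2=d-1>1$,
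\begin{equation}\label{eq:T}
T^2=d(I-\rho S)\qquad\text{and}\qquad T^{-1}=\frac{I+rS}{d-2}\succeq-\frac{I}{r+1}.
\end{equation}
To an edge $ij$, possibly a loop, associate the $n\times2$ matrix $F=(e_i\ \ e_j)$. At any stage, let $B$ be the sum of $FT^{-1}F^\top$ over the edges created so far, and let $R$ be the diagonal matrix with
\[
R_{ii}=\frac1n+\frac{\#\{\text{free half-edges at }i\}}{d}.
\]
Creating an edge thus replaces $B$ by $B'=B+FT^{-1}F^\top$ and $R$ by $R'=R-FF^\top/d$. Define
\begin{equation}\label{eq:Phi}
\Phi=\min\Big\{\tr D+\tr\big(R(D+B)^{-1}\big)\ :\ D\text{ diagonal},\ D+B\succ0\Big\}.
\end{equation}
The term $1/n$ in $R$ ensures that the minimum is attained: in terms of $H=D+B$ the objective is at least $\tr H+\frac1n\tr H^{-1}-\tr B$, so its sublevel sets are compact.

Fix a stage, with set $U$ of free half-edges and minimizer $D$, and let
\[
Z=(D+B)^{-1},\qquad Q=ZRZ\succeq0 .
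\]
The derivative of the objective with respect to $D_{ii}$ is $1-Q_{ii}$. Hence $Q_{ii}=1$ for all $i$, and so $|Q_{ij}|\le1$. When a half-edge is used as a matrix index, it stands for its vertex. For each $a\in U$ we then have
\begin{equation}\label{eq:row}
\sum_{b\in U}Z_{ab}^2\le d\sum_{j=1}^nR_{jj}Z_{aj}^2=d\,Q_{aa}=d .
\end{equation}
This is the benefit of optimizing the diagonal: whatever graph has been built so far, $Z_{ab}$ is small for most pairs when $U$ is large.

Let $y_a=Z_{aa}-1$. By~\eqref{eq:row} we have $0<Z_{aa}\le\sqrt d$, so, as $d\ge3$,
\begin{equation}\label{eq:y}
|y_a|\le\max\{1,\sqrt d-1\}\le r-\tfrac25 .
\end{equation}
Both singular values of $rS$ equal $r$. So for $a,b\in U$, the matrix $K_0=(rS+\diag(y_a,y_b))^{-1}$ exists and has norm at most $5/2$. Its off-diagonal entry is
\[
g_{ab}=\frac{r}{r^2-y_ay_b},\qquad\text{and in particular}\quad|g_{ab}|\le\tfrac52 .
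\]

\begin{lemma}\label{lem:step}
Joining distinct $a,b\in U$ gives a new potential $\Phi'\le\Phi+\xi_{ab}$, where
\[
\xi_{ab}=\frac2d-2g_{ab}(Q_{ab}+\rho)+60\,|Z_{ab}| .
\]
\end{lemma}

\begin{proof}
If $|Z_{ab}|>1/5$, then $\xi_{ab}\ge-10+12=2$. Use the diagonal matrix $D+FF^\top$ in the new minimization. The first term of~\eqref{eq:Phi} rises by $2$. The second does not rise, because $D+FF^\top+B'\succeq D+B$ by~\eqref{eq:T}, and $0\preceq R'\preceq R$.

If $|Z_{ab}|\le1/5$, we keep the same $D$. Let
\[
Y=F^\top ZF=I+\diag(y_a,y_b)+Z_{ab}S ,
\]
so that $\|Y-I\|\le r-1/5$ by~\eqref{eq:y}. This has two consequences. First, $\|Z^{1/2}F\|^2=\|Y\|<r+1$, that is, $FF^\top\prec(r+1)(D+B)$. By~\eqref{eq:T} we get $D+B'\succ0$, so $D$ is still feasible. Second, $K=(T+Y)^{-1}=(rS+Y-I)^{-1}$ exists and has norm at most $5$. Since $K-K_0=-Z_{ab}KSK_0$,
\begin{equation}\label{eq:close}
|K_{12}-g_{ab}|\le15\,|Z_{ab}| .
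\end{equation}

The Woodbury identity gives $(D+B')^{-1}=Z-ZFKF^\top Z$. So the objective at $D$ changes by
\[
\Delta=-\tr(KF^\top QF)-\frac1d\tr(Y-YKY).
\]
Here $F^\top QF=I+Q_{ab}S$, and substituting $Y=K^{-1}-T$ gives $Y-YKY=T-TKT$. Using $\tr T=-2$ and the formula~\eqref{eq:T} for $T^2$, we find
\[
\Delta=-\tr\big(K(I+Q_{ab}S)\big)+\frac2d+\tr\big(K(I-\rho S)\big)=\frac2d-2K_{12}(Q_{ab}+\rho).
\]
Since $|Q_{ab}+\rho|\le2$, the estimate~\eqref{eq:close} shows that $\Delta\le\xi_{ab}$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $N=|U|\ge2$. Then $|\xi_{ab}|=O(1)$ for all $a,b\in U$, and the average of $\xi_{ab}$ over distinct $a,b\in U$ is at most $-2/d+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
The first claim holds because $|Z_{ab}|\le\sqrt d$ by~\eqref{eq:row}. It lets us average over all $N^2$ ordered pairs instead, at a cost of $O(1/N)$. By~\eqref{eq:row} and Cauchy--Schwarz, the average of $|Z_{ab}|$ is at most $\sqrt{d/N}$. By~\eqref{eq:y} we may expand $g_{ab}$ as a geometric series:
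\[
\sum_{a,b\in U}g_{ab}(Q_{ab}+\rho)
=\sum_{\ell\ge0}\frac1{r^{2\ell+1}}\Bigg[\sum_{a,b\in U}y_a^\ell\,Q_{ab}\,y_b^\ell+\rho\Big(\sum_{a\in U}y_a^\ell\Big)^2\Bigg]
\ge\frac{\rho N^2}{r}=\frac{2N^2}{d}.
\]
Indeed, both terms in each bracket are nonnegative since $Q\succeq0$, and we have kept only the second term for $\ell=0$. So the average of $\xi_{ab}$ is at most $2/d-4/d+O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Initially $B=0$ and $R=(1+1/n)I$, so taking $D=I$ shows that $\Phi\le2n+1$. Let $\xi_t$ be the value of $\xi_{ab}$ for the pair joined at step $t$, and let $\mu_t$ be its expectation given the earlier steps. As $N$ runs through $dn,dn-2,\dots,2$, Lemma~\ref{lem:drift} gives $\sum_t\mu_t\le-n+O(\sqrt n)$. The martingale differences $\xi_t-\mu_t$ are bounded and uncorrelated, so their sum has mean zero and variance $O(n)$. By Chebyshev's inequality and Lemma~\ref{lem:step}, with high probability the final potential and its minimizer $D$ satisfy
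\[
\tr D\le\Phi\le2n+1+\sum_t\xi_t\le n+O(n^{2/3}).
\]
Summing over all the edges, $\sum FF^\top=dI$ and $\sum FSF^\top=A$. So at the end $B=(dI+rA)/(d-2)$ by~\eqref{eq:T}. Set $\Lambda=\big((d-2)D+dI\big)/r$. Then
\[
\Lambda+A=\frac{d-2}{r}\,(D+B)\succ0
\qquad\text{and}\qquad
\tr\Lambda\le\frac{2d-2}{r}\,n+O(n^{2/3})=2rn+O(n^{2/3}).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cycles}}

A ball is connected, so if it has $s$ vertices and two cycles then it has at least $s+1$ edges. Here $s$ is bounded in terms of $d$ and $\ell$. There are $O(n^s)$ ways to choose $s$ vertices and $s+1$ disjoint pairs of their half-edges. In the configuration model, all of these pairs are matched with probability $\prod_{t=0}^{s}(dn-2t-1)^{-1}=O(n^{-s-1})$. Summing over $s$ bounds the probability of such a ball by $O(1/n)$.\qed

\section{Proof of Corollary~\ref{cor:sbm}}

This is the easy direction of the equivalence proved in~\cite{bkm}, included for completeness. Good partitions are encoded by variables $x_{i,c}$, for $i\in[n]$ and $c\in[k]$, subject to
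\[
x_{i,c}^2-x_{i,c}=0,\qquad\sum_cx_{i,c}-1=0,\qquad\frac1{|E|}\sum_{ij\in E}\sum_cx_{i,c}\,x_{j,c}-\frac\tau k=0 .
\]
A degree-two refutation is an identity between two polynomials. One is a sum of multiples of these left-hand sides, each of degree at most two. The other is a positive constant plus a sum of squares.

By Theorem~\ref{thm:main}, with high probability~\eqref{eq:sdp} has a solution $X$ for $\kappa=(k-\tau)/(1-\tau)$. Define a linear functional on polynomials of degree at most two by
\[
\pseudo[1]=1,\qquad\pseudo[x_{i,c}]=\frac1k,\qquad
\pseudo[x_{i,c}\,x_{j,c'}]=\frac1{k^2}+\frac{X_{ij}}{k(\kappa-1)}\Big(\mathbf 1_{c=c'}-\frac1k\Big).
\]
Its covariance matrix is a positive multiple of $X\otimes(I-J/k)\succeq0$, so it is nonnegative on squares. Also $\pseudo[x_{i,c}^2]=1/k$ and $\sum_c\pseudo[x_{i,c}\,x_{j,c'}]=1/k$, and on every edge
\[
\sum_c\pseudo[x_{i,c}\,x_{j,c}]=\frac1k-\frac{k-1}{k(\kappa-1)}=\frac\tau k .
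\]
Thus $\pseudo$ vanishes on every multiple of a constraint that has degree at most two. Applied to a refutation, it would give zero on one side and a positive number on the other. So no refutation exists.\qed

\end{document}
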